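\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sone}{\mathbf{S}^1}
\newcommand{\SL}{\widetilde{\mathrm{SL}_2}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\co}{\colon\thinspace}

\begin{document}
\sloppy

\title[Virtually positive Seifert volume]{A short proof that graph manifolds
have virtually positive Seifert volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derbez and Wang proved that every closed non-trivial graph manifold has a
finite covering with positive Seifert volume. We give an elementary proof by
showing more: some finite covering maps with non-zero degree to the unit
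tangent bundle of a hyperbolic surface. The map is given by one formula on each
Seifert piece, and its degree is computed by Stokes' theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By geometrization, the Jaco--Shalen--Johannson (JSJ) tori of a closed prime
$3$-manifold cut it into hyperbolic and Seifert pieces. Gromov's simplicial
volume \cite{G} measures the hyperbolic pieces and bounds the degrees of maps.
It says nothing about \emph{graph manifolds}, the prime manifolds with Seifert
pieces only. The Seifert volume $SV$ of Brooks and Goldman \cite{BG1,BG2} also
bounds degrees, and it is positive on closed manifolds modelled on $\SL$, the
universal covering group of $\mathrm{SL}_2(\R)$.

A graph manifold is \emph{non-trivial} if none of its finite coverings is a
torus bundle or a Seifert manifold. Our purpose is to give a simple proof of
the following theorem of Derbez and Wang \cite[Theorem 1.1]{DW2}.

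\begin{theorem}\label{main}
Every closed non-trivial graph manifold $N$ has a finite covering
$\widetilde N$ with $SV(\widetilde N)>0$.
\end{theorem}

\begin{remark}
The proof in \cite{DW2} obtains representations of the pieces from the
horizontal foliations of Eisenbud, Hirsch and Neumann \cite{EHN}. It evaluates
them by Godbillon--Vey invariants and glues them by Chern--Simons theory
\cite{Kh}, in two separate cases. Derbez, Liu and Wang extended the theorem to
all non-geometric prime manifolds with a Seifert piece \cite{DLW1}, using an
additivity principle drawn from Chern--Simons theory and the separability of
surface subgroups. They also showed that the covering cannot be omitted. A third
route is the volume formula and the virtual existence theorem of \cite{DLW2},
where the formula again rests on the additivity principle.
\end{remark}

The original motivation was the set $\mathcal D(M,N)$ of degrees of maps from
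$M$ to $N$. We recall at the end of the paper how Theorem \ref{main} gives the
following result, also from \cite{DW2}.

\begin{theorem}\label{degrees}
If $N$ is a closed non-trivial graph manifold and $M$ is a closed
$3$-manifold, then $\mathcal D(M,N)$ is finite.
\end{theorem}

Derbez and Wang prove Theorem \ref{main} in a sharper form
\cite[Theorem 1.6]{DW2}, and so do we.

\begin{theorem}\label{rep}
Every closed non-trivial graph manifold has a finite covering $\widetilde N$
with a representation $\pi_1\widetilde N\to\SL$ of non-zero volume.
\end{theorem}

We never build a representation piece by piece. Instead we pull one back from
a fixed circle bundle, using the following topological statement.

\begin{theorem}\label{domination}
Let $N$ be a closed non-trivial graph manifold, and let $E$ be an oriented
circle bundle with non-zero Euler number over a closed oriented surface. Then
some finite covering of $N$ admits a map of non-zero degree to $E$.
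\end{theorem}

The idea is to give each piece $F_v\times\Sone$ an integer weight $t_v$, and
to wrap its fibers $t_v$ times around the fibers of $E$. On a JSJ torus the two
adjacent fibers are independent, so any two sufficiently divisible weights are
realized by a linear map from the torus to a single fiber of $E$. These maps
extend over the pieces if the surfaces $F_v$ have large genus, and the degree
of the resulting map is a quadratic form in the weights. One covering makes
this form non-zero. A second one raises the genus and leaves the form unchanged.

Several ingredients come from earlier work. Derbez and Wang
\cite[Proposition 4.1]{DW1} already used maps to $\SL$-manifolds to treat graph
manifolds with two pieces whose gluing matrices agree up to sign, and Sun
\cite{Su} used virtual domination for hyperbolic manifolds. Raising the genus
while keeping the gluing matrices is a device of \cite{DW1,DW2}. Up to sign
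conventions, our quadratic form is the one in the volume formula of
\cite{DLW2}. The integral by which we detect the degree is that of Whitehead's
formula for the Hopf invariant \cite{Wh}. What we add is the direct
construction of the map for every non-trivial graph manifold. It needs no
foliations, no gauge theory, no Milnor--Wood type theorem and no surface
separability. We know of no earlier proof of Theorem \ref{domination} in this
generality.

Section \ref{S2} recalls the volume of a representation and two facts about
circle bundles. Section \ref{S3} defines the quadratic form and constructs the
two coverings. It starts from the standard reduction to product pieces, which
is also the starting point of \cite{DW2}. Section \ref{S4} constructs the map
and deduces the theorems.

Manifolds are connected and oriented. We write $\Sone=\R/\Z$ additively, and
$[a,b]=aba^{-1}b^{-1}$.

\section{Volumes of representations and circle bundles}\label{S2}

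\subsection{The volume of a representation via developing maps}\label{S2.1}
References for this subsection are \cite{BG2}, \cite[Section 2]{DLW1} and
\cite{Sc}.

Let $G$ be the identity component of the isometry group of the geometry $\SL$,
and let $\omega$ be the invariant volume form. The group $G$ contains $\SL$,
acting by left translations. Let $M$ be a closed $3$-manifold and
$\rho\co\pi_1M\to G$ a representation. As $\SL$ is contractible, there is a
smooth $\rho$-equivariant map $D$ from the universal covering of $M$ to $\SL$,
unique up to equivariant homotopy. The form $D^*\omega$ descends to $M$, and one
defines
\[
\Vol(\rho)=\int_M D^*\omega,\qquad SV(M)=\sup_\rho|\Vol(\rho)|.
\]
Composing $D$ with a lift of a map $f\co M'\to M$ between closed $3$-manifolds
shows that
\begin{equation}\label{natural}
\Vol(\rho\circ f_*)=\deg(f)\Vol(\rho).
\end{equation}

Let $E_0$ be the unit tangent bundle of a closed hyperbolic surface
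$\Gamma\backslash\mathbf H^2$ of genus two. Its Euler number is $\pm2$, and
$E_0=\Gamma\backslash\mathrm{PSL}_2(\R)=\widetilde\Gamma\backslash\SL$, where
$\widetilde\Gamma$ is the preimage of $\Gamma$ in $\SL$. For the inclusion
$\iota\co\pi_1E_0=\widetilde\Gamma\to\SL$ we may take $D$ to be the identity.
Therefore
\begin{equation}\label{model}
\Vol(\iota)=\int_{E_0}\omega\neq0.
\end{equation}

\subsection{Two facts about circle bundles}\label{S2.2}
Let $E$ be as in Theorem \ref{domination}, with Euler number $e\ne0$. We view
it as a principal $\Sone$-bundle, with action $(y,z)\mapsto y\cdot z$. Fix
$y_0\in E$, and let $h\in\pi_1(E,y_0)$ be the class of the fiber
$z\mapsto y_0\cdot z$.

First, the usual presentation of $\pi_1E$ contains the relation
$\prod_j[a_j,b_j]=h^{\pm e}$. Hence $h^m$ is a product of commutators whenever
$e$ divides $m$.

Second, $E$ carries a connection form $\theta$, that is, an invariant $1$-form
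equal to $1$ on the vector field generating the action. For smooth maps $u$ to
$E$ and $\psi$ to $\Sone$, defined on the same manifold, it satisfies
\begin{equation}\label{theta}
(u\cdot\psi)^*\theta=u^*\theta+d\psi .
\end{equation}

\section{Gluing data of graph manifolds and two finite coverings}\label{S3}

\subsection{Coordinates and the quadratic form}\label{S3.1}
We quote the following standard result of Kapovich and Leeb
\cite[Lemma 2.1]{KL}; see also \cite[Proposition 4.4]{LW}. It is stated there
for non-geometric graph manifolds, and non-trivial graph manifolds are
non-geometric.

\begin{proposition}\label{products}
Every closed non-trivial graph manifold has a finite covering whose JSJ pieces
are products of $\Sone$ with compact orientable surfaces of genus at least two.
This covering has at least one JSJ torus, and on each JSJ torus the fibers
coming from the two sides have non-zero intersection number.
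\end{proposition}

Write the pieces of such a manifold as $F_v\times\Sone$, $v\in V$, and orient
each $F_v$ so that the product orientation is that of the manifold. Identify
each boundary circle of $F_v$, with its boundary orientation, with $\Sone$.
Every boundary torus then has coordinates $(x,z)$, where $z$ runs along the
fiber. Up to isotopy the gluing maps are linear. So each JSJ torus $T$ has
coordinates $(x,z)$ from a piece $v=v(T)$ and $(x',z')$ from a piece $w=w(T)$,
possibly with $v=w$, and they are related by an integer \emph{gluing matrix}:
\[
\begin{pmatrix}x'\\ z'\end{pmatrix}=
\begin{pmatrix}\alpha_T&\beta_T\\ \gamma_T&\delta_T\end{pmatrix}
\begin{pmatrix}x\\ z\end{pmatrix}.
\]
The determinant is $-1$ because the gluing reverses the boundary orientations,
and $\beta_T\ne0$ because the two fibers are not parallel. Inverting the matrix,
we have
\begin{equation}\label{gluing}
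x'=\alpha_Tx+\beta_Tz,\qquad x=-\delta_Tx'+\beta_Tz'.
\end{equation}
Adapting the terminology of \cite{DW1}, we call a manifold presented in this
way \emph{coordinated}. Its \emph{dual graph} has the pieces as vertices and the
tori as edges. To a coordinated manifold we attach the quadratic form
\begin{equation}\label{Q}
Q(t)=\sum_T\frac{\alpha_T\,t_{v(T)}^2+2\,t_{v(T)}t_{w(T)}
-\delta_T\,t_{w(T)}^2}{\beta_T},\qquad t\in\Z^V .
\end{equation}

\subsection{Construction of the two coverings}\label{S3.2}
Let $N$ be a coordinated manifold.

\begin{lemma}\label{nonzero}
Some coordinated finite covering of $N$ has a non-zero form $Q$.
\end{lemma}

\begin{proof}
It is enough to find two distinct pieces $v,w$ joined by exactly one torus $T$,
since the coefficient of $t_vt_w$ in $Q$ is then $2/\beta_T\neq0$. Take any JSJ
torus $T$. If it separates $N$, the pieces on its two sides will do. If not, cut
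$N$ along $T$ and glue three copies of the result cyclically. In this
three-fold covering two of the copies meet along exactly one torus, and we take
the pieces on its two sides.
\end{proof}

\begin{lemma}\label{genus}
For every integer $k$, there is a coordinated finite covering of $N$ with the
same dual graph and the same gluing matrices as $N$, whose base surfaces all
have genus at least $k$.
\end{lemma}

\begin{proof}
Choose an odd integer $q\geq\max(2k,1)$. Let $F=F_v$ have genus $g\geq1$ and
$n\geq1$ boundary circles, so that
\begin{equation}\label{pi1}
\pi_1F=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n\mid
[a_1,b_1]\cdots[a_g,b_g]=c_1\cdots c_n\rangle,
\end{equation}
where the $c_i$ represent the oriented boundary circles. Consider the
permutations $\tau(j)=j+1$ and $\sigma(j)=-j$ of $\Z/q\Z$, and choose $r$ with
$2r\equiv n \pmod q$. Then $[\tau^r,\sigma]=\tau^{2r}=\tau^n$. So $\pi_1F$ acts
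on $\Z/q\Z$ by $a_1\mapsto\tau^r$, $b_1\mapsto\sigma$ and $c_i\mapsto\tau$ for
all $i$, the other generators acting trivially.

Since $\tau$ is a $q$-cycle, the associated $q$-fold covering
$p_v\co\widetilde F_v\to F_v$ is connected and has exactly one boundary circle
over each boundary circle of $F_v$. We parametrize these circles so that $p_v$
is $x\mapsto qx$ on each of them. Comparing Euler characteristics, the genus
$\tilde g$ of $\widetilde F_v$ satisfies
\[
2\tilde g=2+q(2g-2)+(q-1)n\geq q+1>2k .
\]

Now glue the pieces $\widetilde F_v\times\Sone$ by the gluing matrices of $N$.
On every boundary torus, the covering
$\widetilde F_v\times\Sone\to F_v\times\Sone$, $(s,z)\mapsto(p_v(s),qz)$, is
multiplication by $q$. This commutes with the gluing matrices, so these
coverings fit together into a covering of $N$.
\end{proof}

\section{Proof of the theorems}\label{S4}

We keep the notation $E$, $e$, $y_0$, $h$, $\theta$ of Subsection \ref{S2.2}.

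\subsection{Construction of a map on one piece}\label{S4.1}

\begin{proposition}\label{local}
Let $F$ be a compact surface of genus $g$ with boundary circles
$C_1,\dots,C_n$, $n\geq1$, each identified with $\Sone$ as above. Let
$t,m_1,\dots,m_n$ be integers and put $m=m_1+\dots+m_n$. Suppose that $h^m$ is a
product of at most $g$ commutators in $\pi_1E$. Then there is a smooth map
$f\co F\times\Sone\to E$ such that
\[
f(x,z)=y_0\cdot(m_ix+tz)\ \text{ on } C_i\times\Sone
\qquad\text{and}\qquad
\int_{F\times\Sone}f^*(\theta\wedge d\theta)=tm .
\]
\end{proposition}

\begin{proof}
By the hypothesis and the presentation \eqref{pi1}, there is a homomorphism
$\pi_1F\to\pi_1E$ sending each $c_i$ to $h^{m_i}$. Since $F$ has the homotopy
type of a graph, this homomorphism is induced by a map $u\co F\to E$. After a
homotopy, $u$ is smooth and $u(x)=y_0\cdot(m_ix)$ on each $C_i$. Put
\[
f(s,z)=u(s)\cdot(tz),\qquad s\in F,\ z\in\Sone .
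\]
This map has the required boundary values. Let $\eta=u^*\theta$, a $1$-form on
$F$. By \eqref{theta} we have $f^*\theta=\eta+t\,dz$. The $3$-form
$\eta\wedge d\eta$ on the surface $F$ is zero, so
$f^*(\theta\wedge d\theta)=t\,d\eta\wedge dz$. By Stokes' theorem its integral is
\[
t\int_Fd\eta=t\sum_{i=1}^n\int_{C_i}\eta=t\sum_{i=1}^nm_i=tm .\qedhere
\]
\end{proof}

\subsection{From the pieces to the whole manifold}\label{S4.2}

\begin{proof}[Proof of Theorem \ref{domination}]
By Proposition \ref{products} and Lemma \ref{nonzero}, we may assume that $N$
is coordinated and that $Q(t)\neq0$ for some $t\in\Z^V$. Replacing $t$ by a
non-zero multiple, we may also assume that every $t_v$ is divisible by every
$e\beta_T$.

For a JSJ torus $T$, with $v=v(T)$ and $w=w(T)$, define $\phi_T\co T\to\Sone$ by
\[
\phi_T=\frac{t_v}{\beta_T}\,x'+\frac{t_w}{\beta_T}\,x .
\]
By \eqref{gluing}, its expressions in the coordinates of the two sides are
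\begin{equation}\label{phi}
\phi_T=\frac{\alpha_Tt_v+t_w}{\beta_T}\,x+t_vz
=\frac{t_v-\delta_Tt_w}{\beta_T}\,x'+t_wz' .
\end{equation}
Thus on each boundary torus $C\times\Sone$ of each piece $F_v\times\Sone$, the
corresponding map $\phi_T$ has the form $(x,z)\mapsto m_Cx+t_vz$, with $m_C$ an
integer divisible by $e$. Let $m_v$ be the sum of the $m_C$ over the boundary
circles $C$ of $F_v$. Collecting the terms torus by torus, we get from
\eqref{phi} and \eqref{Q}
\[
\sum_{v\in V}t_vm_v=Q(t).
\]

Since $e$ divides $m_v$, there is an integer $k$ such that each $h^{m_v}$ is a
product of at most $k$ commutators. The numbers $m_C$, $m_v$ and $Q(t)$ depend
only on $t$, the dual graph and the gluing matrices. So by Lemma \ref{genus} we
may pass to a finite covering, without changing these numbers, and assume that
every $F_v$ has genus at least $k$.

Proposition \ref{local} now gives maps $f_v\co F_v\times\Sone\to E$. On both
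sides of each torus $T$ they restrict to $y_0\cdot\phi_T$, so they define a
continuous map $f\co N\to E$, smooth on each piece. Evaluating
$\theta\wedge d\theta$ on the image of a smooth triangulation of $N$ compatible
with the pieces, we obtain
\[
\deg(f)\int_E\theta\wedge d\theta
=\sum_{v\in V}\int_{F_v\times\Sone}f_v^*(\theta\wedge d\theta)
=\sum_{v\in V}t_vm_v=Q(t)\neq0 .
\]
Hence $\deg(f)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rep} and \ref{main}]
Theorem \ref{domination} gives a finite covering $\widetilde N$ of $N$ and a
map $f\co\widetilde N\to E_0$ of non-zero degree. By \eqref{natural} and
\eqref{model}, the representation $\iota\circ f_*\co\pi_1\widetilde N\to\SL$ has
volume $\deg(f)\Vol(\iota)\ne0$. In particular $SV(\widetilde N)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
The argument is that of \cite[Lemma 3.1]{DW1}. It uses the theorem of Brooks
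and Goldman \cite[Theorem 1]{BG2} that every closed $3$-manifold has finite
Seifert volume. Let $\widetilde N\to N$ be a covering of degree $n$ with
$SV(\widetilde N)>0$. Any map $f\co M\to N$ lifts to a map
$f'\co M'\to\widetilde N$, where $M'$ is a covering of $M$ of degree $n'\leq n$,
and $n\deg(f')=n'\deg(f)$. By \eqref{natural},
\[
|\deg(f)|\leq n\,|\deg(f')|\leq n\,\frac{SV(M')}{SV(\widetilde N)} .
\]
Since $M$ has only finitely many coverings of degree at most $n$, the
right-hand side is bounded independently of $f$.
\end{proof}

\end{document}
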